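\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CCV}{\mathrm{CCV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\LARGE The exact constraint violation of online gradient\\[2mm] descent with nested projections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract.} We determine the worst-case cumulative constraint violation of the OGD+Projection method for online convex optimization with adversarial constraints. In $\R^d$, with the standard step sizes, it is of order $T^{1/2-2^{-d}}$ for every fixed $d\ge2$. This improves the known upper bound in every dimension $d\geq2$ and the known lower bound in every dimension $d\ge3$. We also find the exact order for strongly convex losses and for all step sizes $ct^{-\beta}$, $0\le\beta\le1$. These results come from a geometric inequality: along a polygonal path of length $L$ and diameter $1$, the distances from each vertex to the convex hull of the later vertices add up to at most $16\,d^{7/2}L^{1-2^{1-d}}$. The exponent is optimal. More generally, we determine the largest possible sum for a given length and number of edges, up to a factor polynomial in $d$.

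\medskip

\noindent\textbf{Key words.} Constrained online convex optimization, nested convex sets, self-contracted curve, support function.

\smallskip

\noindent\textbf{AMS Subject Classification.} \textit{Primary} 52A40, 90C25; \textit{Secondary} 52A27, 68W27.

\tableofcontents

\section{Introduction}

Online convex optimization with adversarial constraints is a repeated game on a compact convex set $X\subset\R^d$ of diameter at most $D$. At round $t=1,\dots,T$ a learner chooses $x_t\in X$. A convex loss $f_t$ and a convex constraint function $g_t$, both $G$-Lipschitz, are then revealed. The constraints define nested convex sets
\[
S_0=X,\qquad S_t=\{x\in S_{t-1}:\ g_t(x)\le0\},
\]
and one assumes $S_T\neq\emptyset$. The learner wants to keep small both the regret $\sum_tf_t(x_t)-\min_{x\in S_T}\sum_tf_t(x)$ and the \emph{cumulative constraint violation}
\[
\CCV_T:=\sum_{t=1}^T\max\{g_t(x_t),0\}.
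\]
The most direct strategy is online gradient descent (\cite{Z}), with a projection onto the points that are still feasible. It was proposed for this problem by Vaze and Sinha \cite{VS}.

\begin{definition}[OGD+Projection]\label{def-ogd}
Fix $x_1\in X$ and step sizes $\eta_t>0$, and let $\nabla_t$ be a subgradient of $f_t$ at $x_t$ of norm at most $G$. The method plays
\[
x_{t+1}=P_{S_t}(y_t),\qquad\text{where}\quad y_t=x_t-\eta_t\nabla_t\quad\text{or}\quad y_t=P_{S_{t-1}}(x_t-\eta_t\nabla_t),
\]
and $P_S$ is the Euclidean projection onto $S$.
\end{definition}

The first choice of $y_t$ is used in \cite{BMV2} and the second in \cite{VS}, \cite{BMV1}. Our results hold for both.

\smallskip

With $\eta_t$ of order $D/(G\sqrt t)$ the regret is $O(\sqrt T)$, but the order of the violation has remained open. In \cite{VS} it is bounded by a quantity that depends on the shapes of the sets $S_t$. Balasundaram, Mahendran and Vaze \cite{BMV1} proved the bound $O(T^{1/3})$ for $d=2$. Sarkar and Sinha \cite{SS} obtained $O(\sqrt T)$ in every fixed dimension, and $O(\log T)$ for strongly convex losses (see also the accounts in \cite{BMV2} and \cite{SC}). In the other direction, an instance with violation $\Omega(T^{(d-1)/(2d)})$ is constructed in \cite{BMV2}. Thus the exponent was known to lie in $[\frac14,\frac13]$ for $d=2$ and in $[\frac12-\frac1{2d},\frac12]$ for $d\ge3$. Other methods with regret $O(\sqrt T)$ are analysed in \cite{SV} and \cite{SC}, with violation $O(\sqrt T\log T)$ and $O(\sqrt T)$ respectively.

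\smallskip

All iterates after round $t$ lie in $S_t$. Hence the violation at round $t$ is at most $G$ times the distance from $x_t$ to their convex hull. This leads to a question about polygonal paths.

\begin{definition}[total depth]\label{def-depth}
A \emph{path with $n$ edges} is a sequence $p=(p_0,\dots,p_n)$ in $\R^d$. Its \emph{length} and its \emph{total depth} are
\[
\ell(p):=\sum_{t=0}^{n-1}\|p_{t+1}-p_t\|,\qquad
E(p):=\sum_{t=0}^{n-1}\dist\bigl(p_t,\conv\{p_{t+1},\dots,p_n\}\bigr).
\]
\end{definition}

One always has $E(p)\le\ell(p)$. Equality means that $p$ is obtained by successive projections onto nested convex sets. Such a sequence is self-contracted in the sense of \cite{DLS}, and its length is at most a dimensional constant times its diameter (\cite{MP}, \cite{DDDL}). For a general path the total depth is not bounded in terms of the diameter. We find its largest possible order. For real $n,L\ge1$ and $1\le k\le d$, put $q_k:=2^{d-k+1}$ and
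\begin{equation}\label{Phi}
\Phi_{d,k}(n,L):=\bigl(L^{q_k-2}\,n^{k-1}\bigr)^{1/(q_k+k-1)},\qquad
\Phi_d:=\min_{1\le k\le d}\Phi_{d,k}.
\end{equation}
The two extreme terms are $\Phi_{d,1}=L^{1-2^{1-d}}$ and $\Phi_{d,d}=n^{(d-1)/(d+1)}$. For every $d\ge2$ we prove the following.

\begin{itemize}
\item A path with $n$ edges, length at most $L$ and diameter at most $1$ has total depth at most $16\,d^{7/2}\,\Phi_d(n,L)$ (Theorem~\ref{thm-upper}).\smallskip

\item For all $n$ and $L$, some such path has total depth at least $\Phi_d(n,L)/(16\,d^{3/2})$ (Theorem~\ref{thm-lower}).\smallskip

\item The worst-case violation of OGD+Projection is of exact order
\[
T^{\frac12-\frac1{2^d}}
\]
for the standard step sizes, that is, $T^{1/4}$ in the plane and $T^{3/8}$ in $\R^3$. For strongly convex losses it is of exact order $(\log T)^{1-2^{1-d}}$. For step sizes $ct^{-\beta}$ with $0\leq\beta<1$ it is of exact order $\Phi_d(T,T^{1-\beta})$ (Theorem~\ref{thm-ccv}).
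\end{itemize}

The lower bounds concern this method only. We make no claim about the smallest violation attainable by an arbitrary online algorithm, which may be much smaller.

\smallskip

Length estimates for self-contracted curves usually rest on the monotonicity of the mean width (\cite{MP}, \cite{DDDL}), and the mean width is also the tool of \cite{VS}. Daniilidis, Deville and Durand-Cartagena \cite[Section~3]{DDD} treat a relaxed class of curves by adding up the widths in finitely many directions. We too sample support functions on a finite grid of directions. Their argument requires the curve to lie in a uniformly pointed cone at each of its points, on one side in time. Our paths have no such property, and a step can go undetected by every direction of the grid. Lemma~\ref{lem-grid} shows that the undetected part is a small fraction of the length.

\medskip

\textbf{Notation.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product, $\overline B(x,r)$ for a closed ball, and $\omega_k$ for the volume of the unit ball of $\R^k$, with $\omega_0=1$. The diameter of a path is that of its set of vertices. We set $Q_\nu:=[-1,1]^\nu$, so that $Q_0$ is a point. For an affine function $a(z)=\alpha_0+\sum_{j=1}^\nu\alpha_jz_j$ on $Q_\nu$ we have
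\begin{equation}\label{supnorm}
\|a\|_\infty:=\max_{Q_\nu}|a|=\sum_{j=0}^\nu|\alpha_j|.
\end{equation}
The relation $A_T\asymp B_T$ means that $A_T/B_T$ stays between two positive constants for all large $T$. From now on $d\ge2$.

\section{Chains of affine functions and reduction of the dimension}

On a facet of the cube $Q_d$, the support function of a finite set is a maximum of affine functions. We work with these functions directly, because they can be restricted to lower-dimensional cubes without any loss.

\begin{definition}[chain]\label{def-chain}
A \emph{chain with $n$ steps} on $Q_\nu$ is a sequence $a=(a_0,\dots,a_n)$ of affine functions on $Q_\nu$. Its envelopes and their increments are
\[
h_i:=\max_{0\le j\le i}a_j,\qquad e_i:=h_i-h_{i-1}=\max\{a_i-h_{i-1},0\}.
\]
Its length, diameter and total depth are
\[
\ell(a):=\sum_{i=1}^n\|a_i-a_{i-1}\|_\infty,\qquad
\diam a:=\max_{i,j}\|a_i-a_j\|_\infty,\qquad
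E(a):=\sum_{i=1}^n\max_{Q_\nu}e_i.
\]
\end{definition}

Since $h_{i-1}\ge a_{i-1}$, we have $E(a)\le\ell(a)$. Deleting terms from a chain increases neither its length nor its diameter.

\smallskip

Let $\nu,N\ge1$ be integers. A \emph{slice} of $Q_\nu$ is a set obtained by fixing one coordinate at one of the values $-1+2s/N$, $s=0,\dots,N$. There are $\nu(N+1)\le2\nu N$ slices, each a copy of $Q_{\nu-1}$. We denote their union by $\Sigma_N$. The slices divide $Q_\nu$ into closed cubes of side $2/N$, called \emph{cells}, and the boundary of every cell lies in $\Sigma_N$.

The next lemma is the main step of the paper. Its proof lets an auxiliary point of $\Sigma_N$ pursue the maximizers of the increments along straight segments.

\begin{lemma}[sampling on a grid]\label{lem-grid}
For every chain $a$ with $n$ steps on $Q_\nu$ there are points $c_1,\dots,c_n\in\Sigma_N$ such that
\begin{equation}\label{grid}
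E(a)\le\frac2N\,\ell(a)+\sum_{i=1}^ne_i(c_i).
\end{equation}
\end{lemma}

\noindent\textit{Proof.} A term $a_i$ with $i\ge1$ and $e_i\equiv0$ can be deleted without changing the other increments, and the corresponding $c_i$ can be chosen arbitrarily. We may therefore assume that each $e_i$ has a positive maximum, attained at some $z_i\in Q_\nu$. Put
\[
w_i:=h_i-a_i,\qquad b_i:=a_i-a_{i-1}.
\]
Each $w_i$ is convex and nonnegative. Moreover $w_0\equiv0$, and $w_i(z_i)=0$ for $i\ge1$ because $e_i(z_i)>0$. By definition,
\begin{equation}\label{identity}
e_i=b_i+w_i-w_{i-1}.
\end{equation}

Choose any $c_0\in\Sigma_N$. Given $c_{i-1}\in\Sigma_N$, let $C$ be a cell containing $z_i$. If $c_{i-1}\in C$, set $c_i:=c_{i-1}$. Otherwise let $c_i$ be a point where the segment $[c_{i-1},z_i]$ meets the boundary of $C$. In both cases
\[
c_i\in\Sigma_N\cap C\cap[c_{i-1},z_i].
\]
The coordinates of $c_i$ and $z_i$ differ by at most $2/N$, so \eqref{supnorm} gives
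\begin{equation}\label{near}
b_i(z_i)\le b_i(c_i)+\frac2N\|b_i\|_\infty.
\end{equation}
Since $w_{i-1}$ is convex and nonnegative, and $c_i\in[c_{i-1},z_i]$,
\begin{equation}\label{convex}
w_{i-1}(c_i)\le w_{i-1}(c_{i-1})+w_{i-1}(z_i).
\end{equation}
We now use \eqref{identity} at $z_i$, then \eqref{near}, then \eqref{identity} at $c_i$, and finally \eqref{convex}:
\begin{align*}
e_i(z_i)&=b_i(z_i)-w_{i-1}(z_i)\\
&\le\frac2N\|b_i\|_\infty+b_i(c_i)-w_{i-1}(z_i)\\
&=\frac2N\|b_i\|_\infty+e_i(c_i)-w_i(c_i)+w_{i-1}(c_i)-w_{i-1}(z_i)\\
&\le\frac2N\|b_i\|_\infty+e_i(c_i)+w_{i-1}(c_{i-1})-w_i(c_i).
\end{align*}
When we sum over $i$, the last two terms telescope to $w_0(c_0)-w_n(c_n)\le0$. This gives \eqref{grid}.\hfill$\square$

\begin{corollary}[reduction of the dimension]\label{cor-reduce}
Let $a$ be a chain with $n$ steps on $Q_\nu$, where $\nu\ge1$, and let $N\ge1$ be an integer. There is a family of at most $2\nu N$ chains $a^H$ on $Q_{\nu-1}$, with $n$ steps in total, such that $\ell(a^H)\le\ell(a)$, $\diam a^H\le\diam a$, and
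\[
E(a)\le\frac2N\,\ell(a)+\sum_HE(a^H).
\]
\end{corollary}

\noindent\textit{Proof.} Take the points $c_i$ of Lemma~\ref{lem-grid}, and assign each index $i\ge1$ to one slice containing $c_i$. For each slice $H$ that receives an index, let $a^H$ consist of the restrictions to $H$ of $a_0$ and of the terms assigned to $H$, in their original order. Deleting earlier terms lowers the envelope. Hence the increment produced by $a_i$ in the chain $a^H$ is at least $e_i$ on $H$, and its maximum is at least $e_i(c_i)$. The result follows from \eqref{grid}.\hfill$\square$

\section{Total depth of polygonal paths}

We begin with three properties of the function defined in \eqref{Phi}.

\begin{lemma}\label{lem-Phi}
Let $n,L\ge1$.
\begin{itemize}
\item[(i)] $\Phi_d$ is nondecreasing in each variable, and $\Phi_d(\lambda n,\lambda L)\le\lambda\,\Phi_d(n,L)$ for $\lambda\ge1$.
\item[(ii)] $1\le\Phi_d(n,L)\le\min\{n,L\}$.
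\item[(iii)] If $n\ge L^2$, then $\Phi_d(n,L)=L^{1-2^{1-d}}$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof.} In each $\Phi_{d,k}$ the exponents of $n$ and $L$ are nonnegative and their sum is less than $1$. This gives (i) and the lower bound in (ii). The upper bound in (ii) comes from the terms $k=1$ and $k=d$. If $n\ge L^2$, then $\Phi_{d,k}(n,L)\ge L^{(q_k+2k-4)/(q_k+k-1)}$. The last exponent is at least $1$ for $k\ge3$. For $k=2$ it equals $q_2/(q_2+1)\ge1-1/q_2=1-2^{1-d}$. So the minimum is attained at $k=1$.\hfill$\square$

\bigskip

The following estimate does not involve the length. Its proof is a packing argument in an outer parallel set, of the kind used in the approximation of convex bodies by polytopes (\cite{Du}, \cite{BI}; see \cite{K} for adaptive schemes). For $k=2$ it has the exponent $1/3$ found in \cite{BMV1}.

\begin{lemma}[volume bound]\label{lem-volume}
Let $k\ge1$, and let $a$ be a chain on $Q_{k-1}$ with $n\ge1$ steps and $\diam a\le1$. Then
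\[
E(a)\le8\sqrt k\;n^{(k-1)/(k+1)}.
\]
\end{lemma}

\noindent\textit{Proof.} Write $a_i(z)=\langle y_i,(1,z)\rangle$ with $y_i\in\R^k$. By \eqref{supnorm}, $\|y_i-y_j\|\le1$ for all $i,j$. Set $\delta_i:=k^{-1/2}\max e_i\in[0,1]$, and consider an index with $\delta_i>0$. If $z_i$ maximizes $e_i$, the unit vector $u_i:=(1,z_i)/\|(1,z_i)\|$ satisfies
\[
\langle u_i,y_i-y_j\rangle\ge\delta_i\qquad\text{for all }j<i.
\]
Therefore the cap
\[
U_i:=\{y\in\overline B(y_i,1):\ \langle u_i,y-y_i\rangle>1-\delta_i\}
\]
is disjoint from $\overline B(y_j,1)$ for every $j<i$. The caps are thus pairwise disjoint, and they all lie in $\overline B(y_0,2)$.

Up to a null set, $U_i$ contains a cone of height $\delta_i$ whose base is a $(k-1)$-dimensional ball of radius $(2\delta_i-\delta_i^2)^{1/2}\ge\delta_i^{1/2}$. Its volume is therefore at least $k^{-1}\omega_{k-1}\delta_i^{(k+1)/2}$. Since $\omega_k\le2\omega_{k-1}$, we obtain
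\[
\sum_{i=1}^n\delta_i^{(k+1)/2}\le k\,2^{k+1}.
\]
H\"older's inequality and the bound $k^2\le2^{k+1}$ now give
\[
\sum_{i=1}^n\delta_i\le\bigl(k\,2^{k+1}\bigr)^{2/(k+1)}n^{(k-1)/(k+1)}\le8\,n^{(k-1)/(k+1)}.
\]
As $E(a)=\sqrt k\sum_i\delta_i$, the lemma follows.\hfill$\square$

\bigskip

We now apply Corollary~\ref{cor-reduce} several times before using Lemma~\ref{lem-volume}. Each application multiplies the number of chains, so the next grid must be finer. This is where the powers of $2$ in \eqref{Phi} come from.

\begin{proposition}[total depth of chains]\label{prop-chain}
Let $n,L\ge1$, and let $a$ be a chain on $Q_{d-1}$ with at most $n$ steps, $\ell(a)\le L$ and $\diam a\le1$. Then $E(a)\le8d^2\,\Phi_d(n,L)$.
\end{proposition}

\noindent\textit{Proof.} Fix $k\in\{1,\dots,d\}$ and set $\sigma:=\Phi_{d,k}(n,L)$, so that
\begin{equation}\label{sigma}
(L/\sigma)^{q_k-2}\,n^{k-1}=\sigma^{k+1}.
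\end{equation}
We must show that $E(a)\le8d^2\sigma$. If $L<2d\sigma$, this follows from $E(a)\le\ell(a)$. Otherwise put
\[
N:=\Bigl\lfloor\frac L{2d\sigma}\Bigr\rfloor\ge\frac L{4d\sigma},\qquad R:=2dN\le\frac L\sigma.
\]

Starting from the single chain $a$, we perform $d-k$ stages, numbered $s=0,\dots,d-k-1$. At stage $s$ we apply Corollary~\ref{cor-reduce} to every current chain, with the integer $N_s:=NR^{2^s-1}$ in place of $N$. Each chain is replaced by at most $2dN_s=R^{2^s}$ chains on a cube of one dimension less. By induction, after $s$ stages there are at most $R^{2^s-1}$ chains. They have at most $n$ steps in total, and each has length at most $L$ and diameter at most $1$. The error terms created at stage $s$ therefore add up to at most
\[
R^{2^s-1}\cdot\frac{2L}{N_s}=\frac{2L}N\le8d\sigma.
\]

At the end we have $M\le R^{2^{d-k}-1}$ chains on $Q_{k-1}$, with $n_1,\dots,n_M$ steps. Note that $M^2\le(L/\sigma)^{q_k-2}$. By Lemma~\ref{lem-volume}, concavity and \eqref{sigma}, their total depths add up to at most
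\[
8\sqrt k\sum_{j=1}^Mn_j^{(k-1)/(k+1)}\le8\sqrt k\,\bigl(M^2n^{k-1}\bigr)^{1/(k+1)}\le8\sqrt d\,\sigma.
\]
Hence $E(a)\le8d(d-1)\sigma+8\sqrt d\,\sigma\le8d^2\sigma$.\hfill$\square$

\bigskip

It remains to pass from chains to paths.

\begin{theorem}[upper bound for the total depth]\label{thm-upper}
Let $p$ be a path in $\R^d$ with $n$ edges, $\diam p\le1$ and $\ell(p)\le L$, where $n,L\ge1$. Then
\[
E(p)\le16\,d^{7/2}\,\Phi_d(n,L).
\]
In particular, every path in $\R^d$ satisfies
\begin{equation}\label{interp}
E(p)\le16\,d^{7/2}\;\ell(p)^{1-2^{1-d}}\,(\diam p)^{2^{1-d}}.
\end{equation}
\end{theorem}

\noindent\textit{Proof.} Let $\delta_t:=\dist(p_t,\conv\{p_{t+1},\dots,p_n\})$. If $\delta_t>0$, projecting $p_t$ onto this convex hull gives a unit vector $u_t$ with $\langle u_t,p_t-p_s\rangle\ge\delta_t$ for all $s>t$. Let $v_t$ be the positive multiple of $u_t$ on the boundary of $Q_d$. The multiplier is at least $1$, so
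\begin{equation}\label{separate}
\langle v_t,p_t-p_s\rangle\ge\delta_t\qquad\text{for all }s>t.
\end{equation}
Assign $t$ to one facet of $Q_d$ that contains $v_t$.

Fix a facet $F$ and identify it with $Q_{d-1}$. Let $t_1>\dots>t_m$ be the indices assigned to $F$, and set $t_0:=n$. Consider the chain
\[
a_i(v):=d^{-1/2}\langle v,p_{t_i}\rangle,\qquad v\in F,\quad 0\le i\le m.
\]
Since $\|v\|\le\sqrt d$ on $F$, it has length at most $L$ and diameter at most $1$. By \eqref{separate}, $e_i(v_{t_i})\ge d^{-1/2}\delta_{t_i}$. Proposition~\ref{prop-chain} gives $\sum_{i=1}^m\delta_{t_i}\le8d^{5/2}\Phi_d(n,L)$, and summing over the $2d$ facets proves the first assertion.

Inequality \eqref{interp} is trivial for a constant path. Otherwise rescale so that $\diam p=1$, take $L=\ell(p)\ge1$, and use $\Phi_d\le\Phi_{d,1}$.\hfill$\square$

\section{A path of extremal total depth}

This section shows that Theorem~\ref{thm-upper} is sharp for all $n$ and $L$, up to a factor polynomial in $d$.

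\begin{theorem}[lower bound for the total depth]\label{thm-lower}
For every integer $n\ge1$ and every $L\ge1$ there is a path $p$ in $\R^d$ with $n$ edges such that $p_0=0$, $\diam p\le1/2$, $\ell(p)\le L$ and
\[
E(p)\ge\frac{\Phi_d(n,L)}{16\,d^{3/2}}.
\]
\end{theorem}

The path runs through a net on a convex surface, moves to a slightly deeper surface, and starts again. This layered scheme is the one of \cite{BMV2}, where the surfaces are concentric spheres. We use paraboloids with very different principal curvatures. The path moves most often in the most curved direction, where a short step already exposes a new vertex. Long steps in the flatter directions are rare.

\subsection{Lattice points on translated paraboloids}

Let $m_1,\dots,m_{d-1}$ be positive integers, and put $\Pi_0:=1$ and $\Pi_i:=m_1\cdots m_i$. Every integer $t\ge0$ has a unique expansion
\[
t=\sum_{i=1}^d\xi_i(t)\,\Pi_{i-1}
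\]
with integer digits $0\le\xi_i(t)<m_i$ for $i<d$ and $\xi_d(t)=\lfloor t/\Pi_{d-1}\rfloor$. Define
\begin{equation}\label{points}
y_t:=\Bigl(2m_1\xi_1(t),\ \dots,\ 2m_{d-1}\xi_{d-1}(t),\ \ \xi_d(t)+\sum_{i=1}^{d-1}\xi_i(t)^2\Bigr)\in\mathbb Z^d.
\end{equation}

\begin{lemma}\label{lem-lattice}
Let $r,m,n$ be positive integers such that
\begin{equation}\label{conditions}
m_i\le m\quad\text{and}\quad m_i\le r\,\Pi_{i-1}\quad(1\le i<d),\qquad n\le m^2\,\Pi_{d-1}.
\end{equation}
Then the path $y=(y_0,\dots,y_n)$ satisfies
\[
E(y)\ge\frac n{\sqrt d},\qquad\diam y\le2dm^2,\qquad\ell(y)\le8drn.
\]
\end{lemma}

\noindent\textit{Proof.} The vector $v_t:=(\xi_1(t)/m_1,\dots,\xi_{d-1}(t)/m_{d-1},-1)$ has norm at most $\sqrt d$. From \eqref{points} we get, for $s>t$,
\[
\langle v_t,y_t-y_s\rangle=\sum_{i=1}^{d-1}\bigl(\xi_i(s)-\xi_i(t)\bigr)^2+\bigl(\xi_d(s)-\xi_d(t)\bigr)\ge1,
\]
because all the terms are nonnegative integers and at least one digit differs. Hence $y_t$ is at distance at least $1/\sqrt d$ from the convex hull of the later points. This proves the first estimate.

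For $t\le n$ we have $\xi_d(t)\le m^2$. So the first $d-1$ coordinates of $y_t$ lie in $[0,2m^2]$ and the last one lies in $[0,dm^2]$. Thus $\diam y\le m^2\sqrt{4(d-1)+d^2}\le2dm^2$.

Finally, let $i<d$. The digit $\xi_i$ increases only by one unit at a time, and only when $t$ reaches a multiple of $\Pi_{i-1}$. It starts at $0$ and is nonnegative, so its total variation on $\{0,\dots,n\}$ is at most $2n/\Pi_{i-1}$. The total variation of $\xi_d$ is at most $n$. Since
\[
\|y_{t+1}-y_t\|\le\sum_{i=1}^{d-1}4m_i\,|\xi_i(t+1)-\xi_i(t)|+|\xi_d(t+1)-\xi_d(t)|,
\]
we conclude that
\[
\ell(y)\le8n\sum_{i=1}^{d-1}\frac{m_i}{\Pi_{i-1}}+n\le8(d-1)rn+n\le8drn.
\]
This is the third estimate.\hfill$\square$

\subsection{Choice of the bases}

We take each $m_i$ as large as \eqref{conditions} allows.

\medskip

\noindent\textit{Proof of Theorem~\ref{thm-lower}.} Let $\sigma:=\Phi_d(n,L)$. By Lemma~\ref{lem-Phi}(ii), the integers
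\[
r:=\lceil L/\sigma\rceil,\qquad m:=\bigl\lceil\sqrt{n/\sigma}\,\bigr\rceil
\]
satisfy $r\le2L/\sigma$ and $m^2\le4n/\sigma$. Define
\[
m_i:=\min\{r^{2^{i-1}},m\},\qquad1\le i<d.
\]

Let us check \eqref{conditions}. Clearly $m_i\le m$ and $m_1\le r$. If $m_i\le r\Pi_{i-1}$ and $i+1<d$, then $m_{i+1}\le m_i^2\le r\Pi_i$. This proves the second condition by induction. For the third, let $j\in\{0,\dots,d-1\}$ be the number of indices $i<d$ with $r^{2^{i-1}}\le m$, and put $k:=d-j$. Then $\Pi_{d-1}=r^{2^j-1}m^{k-1}$ and $q_k=2^{j+1}$. Consequently
\[
\Pi_{d-1}^2\ge\Bigl(\frac L\sigma\Bigr)^{q_k-2}\Bigl(\frac n\sigma\Bigr)^{k-1}
=\frac{\Phi_{d,k}(n,L)^{q_k+k-1}}{\sigma^{q_k+k-3}}\ge\sigma^2,
\]
and so $n\le m^2\sigma\le m^2\Pi_{d-1}$.

Now set $p_t:=\lambda y_t$ with $\lambda:=\sigma/(16dn)$. Then $p_0=0$, and Lemma~\ref{lem-lattice} gives
\[
\diam p\le2dm^2\lambda\le\frac12,\qquad
\ell(p)\le\frac{r\sigma}2\le L,\qquad
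E(p)\ge\frac{\lambda n}{\sqrt d}=\frac\sigma{16\,d^{3/2}},
\]
as required.\hfill$\square$

\section{Constraint violation of OGD+Projection}

We return to Definition~\ref{def-ogd} and normalize $D=G=1$. The general case follows by scaling: step sizes are measured in units of $D/G$ and the violation in units of $GD$. An \emph{instance} is a sequence $(f_t,g_t)_{t\le T}$ of convex $1$-Lipschitz functions on $X$ with $S_T\ne\emptyset$.

\begin{proposition}[arbitrary step sizes]\label{prop-ccv-upper}
Let $\Lambda:=\max\{1,\sum_{t=1}^T\eta_t\}$ and $A:=32\,d^{7/2}$. On every instance, OGD+Projection satisfies
\[
\CCV_T\le\max\bigl\{A\,\Phi_d(T,\Lambda),\ A^{2^{d-1}}\bigr\}.
\]
\end{proposition}

\noindent\textit{Proof.} Put $V:=\sum_{t=1}^T\dist(x_t,S_t)$ and $x:=(x_1,\dots,x_{T+1})$. The function $g_t$ is $1$-Lipschitz and nonpositive on $S_t$, and the convex set $S_t$ contains $x_{t+1},\dots,x_{T+1}$. Hence
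\[
\CCV_T\le V\le E(x).
\]
Projections are nonexpansive and $x_t\in S_{t-1}$, so $\|y_t-x_t\|\le\eta_t$ for both choices of $y_t$. It follows that
\[
\|x_{t+1}-x_t\|\le\|P_{S_t}(y_t)-P_{S_t}(x_t)\|+\dist(x_t,S_t)\le\eta_t+\dist(x_t,S_t).
\]
Thus $\ell(x)\le\Lambda+V\le2\max\{\Lambda,V\}$. Theorem~\ref{thm-upper} and Lemma~\ref{lem-Phi}(i) yield
\[
V\le A\,\Phi_d\bigl(T,\max\{\Lambda,V\}\bigr).
\]
If $V\le\Lambda$, this is the first bound. If $V>\Lambda$, it gives $V\le AV^{1-2^{1-d}}$, that is, $V\le A^{2^{d-1}}$.\hfill$\square$

\bigskip

For the converse we use the losses to lead the iterates along a prescribed path, and we cut off each vertex when it is reached. This device is taken from \cite{BMV2}. We need it for general paths and step sizes.

\begin{lemma}[following a prescribed path]\label{lem-steer}
Assume that $(\eta_t)$ is nonincreasing, and let $\mu\in[0,1/2]$. Let $p$ be a path in $X$ with $n$ edges and $p_0=x_1$, such that
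\begin{equation}\label{budget}
\sum_{t=2n+1}^T\eta_t>2\,\ell(p).
\end{equation}
Then there is an instance with affine constraints and $\mu$-strongly convex losses (linear if $\mu=0$) on which $\CCV_T=E(p)$.
\end{lemma}

\noindent\textit{Proof.} We use losses of the form
\[
f_t(x)=\langle v_t,x\rangle+\frac\mu2\|x-x_t\|^2,\qquad\|v_t\|\le\frac12.
\]
They are $1$-Lipschitz on $X$, and $\nabla_t=v_t$. The method is deterministic, so the instance defined below can be fixed in advance.

Let $K_i:=\conv\{p_i,\dots,p_n\}$. We proceed in phases $i=0,\dots,n-1$. Phase $i$ starts at a round $t$ with $x_t=p_i$ and $K_i\subset S_{t-1}$. For $i=0$ this holds at $t=1$.

In the first round of the phase, let $p_i':=P_{K_{i+1}}(p_i)$, and let $u$ be the unit vector in the direction of $p_i-p_i'$ (take $u=0$ if $p_i'=p_i$). Choose
\[
v_t:=0,\qquad g_t(x):=\langle u,x-p_i'\rangle.
\]
Then $g_t(x_t)=\dist(p_i,K_{i+1})$ and $K_{i+1}\subset S_t\subset\{g_t\le0\}$. The point $p_i'$ belongs to $K_{i+1}$ and is the nearest point to $p_i$ in $\{g_t\le0\}$. Since $y_t=p_i$, we get $x_{t+1}=p_i'$.

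In the following rounds, as long as $x_t\ne p_{i+1}$, take $g_t:=0$. Choose $v_t$ so that $x_t-\eta_tv_t$ is the point of the segment $[x_t,p_{i+1}]$ at distance $\min\{\eta_t/2,\|p_{i+1}-x_t\|\}$ from $x_t$. This point lies in $K_{i+1}$, so the projections leave it fixed. The phase ends when $p_{i+1}$ is reached. These rounds cover a distance of at most $\|p_i'-p_{i+1}\|\le\|p_i-p_{i+1}\|$.

In every round of a phase, except possibly the first and the last, the iterate advances by exactly $\eta_t/2$. Suppose the $n$ phases were not completed by the end of round $T$. Then the sum of $\eta_t/2$ over all but at most $2n$ rounds would be at most $\ell(p)$. As $(\eta_t)$ is nonincreasing, this contradicts \eqref{budget}. In the rounds that remain after the last phase, take $v_t=0$ and $g_t=0$. Then $p_n\in S_T$, and the violations add up to $E(p)$.\hfill$\square$

\bigskip

Combining the two directions gives the exact order of the violation.

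\begin{theorem}[exact order of the violation]\label{thm-ccv}
Let $d\ge2$, let $X\subset\R^d$ be a compact convex set with nonempty interior and diameter at most $1$, and let $x_1\in X$. Run OGD+Projection with $\eta_t=ct^{-\beta}$, where $c>0$ and $0\le\beta\le1$. Let $W_T$ be the supremum of $\CCV_T$ over all instances.
\begin{itemize}
\item[(i)] If $\beta=1/2$, then $W_T\asymp T^{1/2-2^{-d}}$.\smallskip
\item[(ii)] More generally, if $0\le\beta<1$, then $W_T\asymp T^{\gamma_d(\beta)}$, where
\[
\gamma_d(\beta):=\min_{1\le k\le d}\frac{(1-\beta)(2^{d-k+1}-2)+k-1}{2^{d-k+1}+k-1}.
\]
For $\beta\ge1/2$ this exponent equals $(1-\beta)(1-2^{1-d})$.\smallskip
\item[(iii)] If $\beta=1$, then $W_T\asymp(\log T)^{1-2^{1-d}}$.
\end{itemize}
The implied constants depend only on $d$, $c$, $\beta$ and the inradius of $X$. The same orders hold if the supremum is restricted to affine constraints and linear losses, or to affine constraints and $\mu$-strongly convex losses with $0<\mu\le1/2$. In particular, \textup{(iii)} applies to such losses with the usual step sizes $\eta_t=1/(\mu t)$.
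\end{theorem}

\noindent\textit{Proof.} Set $\Lambda_T:=T^{1-\beta}$ if $\beta<1$, and $\Lambda_T:=\log T$ if $\beta=1$. By \eqref{Phi} and Lemma~\ref{lem-Phi}(iii), all three assertions amount to
\[
W_T\asymp\Phi_d(T,\Lambda_T).
\]
Since $\sum_{t\le T}\eta_t\asymp\Lambda_T$, the upper bound follows from Proposition~\ref{prop-ccv-upper} and Lemma~\ref{lem-Phi}(i),(ii).

For the lower bound let $T$ be large, and put
\[
L:=\frac c8\,\Lambda_T,\qquad
n:=\begin{cases}\lfloor T/4\rfloor-1&\text{if }\beta<1,\\ \lfloor\sqrt T\rfloor&\text{if }\beta=1.\end{cases}
\]
Then $\Phi_d(n,L)\asymp\Phi_d(T,\Lambda_T)$. This follows from Lemma~\ref{lem-Phi}(i) if $\beta<1$, and from Lemma~\ref{lem-Phi}(iii) if $\beta=1$.

Let $\overline B(o,\rho)$ be a largest ball in $X$, so that $0<\rho\le1/2$. With $p$ the path of Theorem~\ref{thm-lower}, define
\[
\tilde p:=(x_1,\ o+2\rho p_0,\ \dots,\ o+2\rho p_n).
\]
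This is a path in $X$ with $n+1$ edges, $\ell(\tilde p)\le L+1$ and $E(\tilde p)\ge2\rho E(p)$. In both cases
\[
\sum_{t=2n+3}^T\eta_t\ge\Bigl(\frac c2-o(1)\Bigr)\Lambda_T,
\]
which exceeds $2(L+1)$ for large $T$. Lemma~\ref{lem-steer} therefore provides an instance of the required kind with
\[
\CCV_T=E(\tilde p)\ge\frac{\rho}{8\,d^{3/2}}\,\Phi_d(n,L).
\]
This proves the lower bound.\hfill$\square$

\begin{example}
In the plane, $\gamma_2(\beta)=\min\{(1-\beta)/2,\,1/3\}$. So the exponent $1/3$ of \cite{BMV1} is attained exactly when $\beta\le1/3$. In $\R^3$ there are three regimes:
\[
\gamma_3(\beta)=\begin{cases}1/2&\text{if }0\le\beta\le1/4,\\ (3-2\beta)/5&\text{if }1/4\le\beta\le3/7,\\ 3(1-\beta)/4&\text{if }3/7\le\beta<1.\end{cases}
\]
\end{example}

\begin{remark}[growing dimension]
The lower bound has explicit constants. Let $X=\overline B(0,1/2)$, $x_1=0$, $\eta_t=t^{-1/2}$ and $T\ge64$. Theorem~\ref{thm-lower} and Lemma~\ref{lem-steer} apply with $n=\lfloor T/4\rfloor$ and $L=\sqrt T/8$, and give
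\[
W_T\ge\frac{T^{1/2-2^{-d}}}{128\,d^{3/2}}.
\]
If $d\ge d_T:=\lceil\log_2\log_2T\rceil$, the path can be placed in a subspace of dimension $d_T$, and then $W_T\ge\sqrt T/(256\,d_T^{3/2})$. Thus the polynomial gain over $\sqrt T$ is already lost in dimension of order $\log\log T$.
\end{remark}

\end{document}
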